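\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fb}{\mathbf{f}}
\newcommand{\gb}{\mathbf{g}}
\newcommand{\bW}{\mathsf{w}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\zz}{\mathfrak{z}}
\newcommand{\ep}{\epsilon}
\newcommand{\lang}{\left\langle}
\newcommand{\rang}{\right\rangle}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Res}{Res}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}[Lemma]{Proposition}

\begin{document}

\title{Pillowcases, residues, and Eisenstein series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Eskin and Okounkov that the
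series counting pillowcase covers are quasimodular of level $2$, with
their bound on the weight. The residue theorem for rational functions of
one variable leads to a recursion whose coefficients are derivatives of
Eisenstein series.
\end{abstract}

\section{Introduction}

\subsection{Pillowcase covers}

The \emph{pillowcase} is the quotient of an elliptic curve by the
involution $z\mapsto -z$. It is a sphere with four corners, the images of
the $2$-torsion points. Fix a partition $\mu$ with $\ell(\mu)$ parts, and
as many further points of the sphere. Fix also a partition $\nu$ whose
parts are odd and whose size is even.

A \emph{pillowcase cover} of type $(\mu,\nu)$ is a possibly disconnected
branched cover of even degree $2d$ with profile $(\nu,2^{d-|\nu|/2})$ over
one chosen corner, $(2^d)$ over each of the other three, and
$(\mu_i,1^{2d-\mu_i})$ over the $i$th further point.\footnote{As usual, a
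part $\mu_i=1$ marks one of the $2d$ preimages. If one prefers that it
impose nothing, it can be deleted from $\mu$, which only lowers the weight
in Theorem \ref{T1}.} No other branching is allowed. These covers serve
as lattice points in the strata of quadratic differentials, and Eskin and
Okounkov \cite{EO} counted them in order to find the volumes of the
strata.

\subsection{Generating functions}

\subsubsection{}

Summing over isomorphism classes of covers of type $(\mu,\nu)$, put
$$
Z(\mu,\nu;q)=\sum_\pi \frac{q^{\deg\pi}}{|\Aut\pi|}\,,\qquad
Z'(\mu,\nu;q)=\frac{Z(\mu,\nu;q)}{Z(\emptyset,\emptyset;q)}\,.
$$
All series in $q$ are formal. For even $k\ge2$ let
$$
E_k(q)=\frac{\zeta(1-k)}2+\sum_{n,m>0} n^{k-1}q^{nm}\,.
$$
Give $E_k(q^N)$ the weight $k$, and write $\cQ_W$ for the space of complex
polynomials in $E_2(q^2)$, $E_2(q^4)$, $E_4(q^4)$ of weight at most $W$.
Our aim is a short proof of the main theorem of \cite{EO}.

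\begin{Theorem}[Eskin--Okounkov]\label{T1}
We have $Z'(\mu,\nu;q)\in\cQ_W$ for $W=|\mu|+\ell(\mu)+|\nu|/2$.
\end{Theorem}

The polynomial can then be taken over $\Q$, since all the series involved
have rational coefficients.

\subsubsection{}

The proof in \cite{EO} takes place in fermionic Fock space. It expresses
$Z'$ through the trace of a vertex operator, and then through iterated
contour integrals of theta functions. Engel \cite{En} extended this method
to the other elliptic orbifolds. Goujard and M\"oller \cite{GM} found a
second proof, which cuts the covers into cylinders. It rests on a
quasi-polynomiality theorem for orbifold Hurwitz numbers, again proved in
Fock space, and on an analysis of constant terms of quasi-elliptic
functions of several variables.

The proof below needs no Fock space, no theta or elliptic functions, and no
convergence estimates. We take as known two formulas of Frobenius, the
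basic properties of the Gamma function, and the two classical facts about
Eisenstein series stated in Section \ref{squasi}.

A partition is regarded as a set of particles on $\Z$, and we move one
particle at a time. The effect of a move on the relevant characters is a
residue of a rational function, so sums over moves can be read off at
infinity. This shows that $Z'$ is the average of a polynomial in power sums
of the particles. It also gives, in Proposition \ref{Prec}, a recursion for
such averages with coefficients $\sum n^im^jq^{nm}$, where $i+j$ is odd.

\subsubsection{}

The division of the argument into Theorems \ref{T2} and \ref{T3}, and the
algebra and the average in their statements, come from \cite{EO}.
R\'ios-Zertuche \cite{RZ} gave a short derivation of a formula for the
function $\gb_\nu$ of Theorem \ref{T2} in terms of shifted Schur functions.
Its individual terms have weight up to $|\nu|$, twice the bound needed
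here.

Pairing the residues that belong to neighboring configurations is the idea
behind the discrete loop equations of Nekrasov \cite{Ne} and of Borodin,
Gorin, and Guionnet \cite{BGG}. Our recursion is modeled on that of Zhu
\cite{Zhu} for vertex algebras, in the version with zero modes
\cite{GHJ,AK}. For covers of a torus, Zagier \cite{Za2} gave an elementary
proof of the Bloch--Okounkov theorem \cite{BO} by a different recursion.
No result of the papers named in this subsection is assumed.

\section{Character sums}

\subsection{Reduction to averages}

\subsubsection{}

Let $\zz(\eta)$ be the order of the centralizer of a permutation of cycle
type $\eta$, and let
$$
\fb_\eta(\lambda)=\frac{|\lambda|!}{\zz(\eta)}\,
\frac{\chi^\lambda_\eta}{\dim\lambda}
$$
be the central character. We write $\fb_k$ for $\fb_{k,1,1,\dots}$, with
$\fb_1(\lambda)=|\lambda|$. A central character is taken to be zero if its
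cycle type does not occur in degree $|\lambda|$. Frobenius' formula for the
number of covers \cite[Appendix A]{LZ} reads
\begin{equation}\label{frob}
Z(\mu,\nu;q)=\sum_\lambda q^{|\lambda|}
\left(\frac{\dim\lambda}{|\lambda|!}\right)^2
\fb_{\nu,2,2,\dots}(\lambda)\,\fb_{2,2,\dots}(\lambda)^3
\prod_i\fb_{\mu_i}(\lambda)\,.
\end{equation}

\subsubsection{}

The \emph{particles} of $\lambda$ are the elements of
$S=S(\lambda)=\{\lambda_i-i : i\ge1\}$. Let $S_0$ and $S_1$ be the sets of
even and odd particles. For $k\ge0$ and $\ep\in\{0,1\}$ put
$$
p_{k,\ep}(\lambda)=
\sum_{u\in S_\ep(\lambda)\setminus S_\ep(\emptyset)}u^k\;-
\sum_{u\in S_\ep(\emptyset)\setminus S_\ep(\lambda)}u^k\,.
$$
We call $c=p_{0,0}=-p_{0,1}$ the \emph{charge} of $\lambda$, and say that
$\lambda$ is \emph{balanced} if $c=0$. For $k\ge1$ define
$$
p_k=p_{k,0}+p_{k,1}\,,\quad \bar p_k=p_{k,0}-p_{k,1}\,,\qquad
\wt p_k=k+1\,,\quad \wt\bar p_k=k\,.
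$$
Let $\Lambda$ be the polynomial ring over $\C$ in the symbols $p_k$ and
$\bar p_k$, filtered by weight. Its elements define functions on
partitions. On balanced partitions our generators differ from those of
\cite{EO} by a triangular substitution that respects the filtration.

\begin{Theorem}\label{T2}
The function $\fb_{2,2,\dots}$ is nonzero exactly on the balanced
partitions. On these, $\fb_k$ and
$\gb_\nu=\fb_{\nu,2,2,\dots}/\fb_{2,2,\dots}$ agree with elements of
$\Lambda$ of weight at most $k+1$ and $|\nu|/2$, respectively.
\end{Theorem}

The first assertion is classical, see \cite{FL}. The one about $\fb_k$ is
due to Kerov and Olshanski \cite{KO}. Both will be proved along the way.

\subsubsection{}

For a function $F$ on balanced partitions, set
$$
\lang F\rang=
\frac{\sum q^{|\lambda|}\,\bW(\lambda)\,F(\lambda)}
{\sum q^{|\lambda|}\,\bW(\lambda)}\,,\qquad
\bW(\lambda)=\left(\frac{\dim\lambda}{|\lambda|!}\right)^2
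\fb_{2,2,\dots}(\lambda)^4\,,
$$
where both sums run over balanced $\lambda$.

\begin{Theorem}\label{T3}
If $F\in\Lambda$ has weight at most $W$, then $\lang F\rang\in\cQ_W$.
\end{Theorem}

By \eqref{frob} we have
$Z'(\mu,\nu;q)=\lang\gb_\nu\prod_i\fb_{\mu_i}\rang$, so Theorems \ref{T2}
and \ref{T3} together imply Theorem \ref{T1}.

\subsubsection{}

Weights will be counted as follows. Every auxiliary variable has weight
$1$. Thus a series $\sum_a F_a x^a$ in descending integer or half-integer
powers of $x$ has weight at most $W$ if $\wt F_a\le W-a$ for all $a$.
Weight bounds add under multiplication, and taking the coefficient
$[x^{-1}]$ raises the bound by $1$. Rational functions are always expanded
at infinity, so that $[x^{-1}]$ is the sum of their finite residues.

\subsection{Proof of Theorem \ref{T2}}

\subsubsection{}

Take $M\ge\ell(\lambda)$ divisible by $4$ and put
$s=(\lambda_1-1,\dots,\lambda_M-M)$. The entries of $s$ are the particles
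that are $\ge -M$, and every integer below $-M$ is a particle. Let
$V(z)=\prod_{i<j}(z_i-z_j)$. Frobenius' character formula
\cite[I.7]{Mac} states that
$$
\chi^\lambda_\eta=[z^{s+M}]\;V(z)\prod_j\sum_{i=1}^M z_i^{\eta_j}\,,
\qquad z^{s+M}=\prod_i z_i^{s_i+M}\,.
$$
For arbitrary $s\in\Z^M$ define
$$
P(s)=[z^{s+M}]\,V(z)\,e^{\sum z_i}\,,\qquad
D^\circ(s)=[z^{s+M}]\,V(z)\,e^{\sum z_i^2/2}\,.
$$
Multiplication by $\sum z_i^k$ acts on such coefficients by the operator
$$
(T_kG)(s)=\sum_i G(s_1,\dots,s_i-k,\dots,s_M)\,.
$$
Now $P(s)=\dim\lambda/|\lambda|!$, and
$\zz(\nu,2^e)=\zz(\nu)\,2^e e!$ because $\nu$ has no part $2$. Therefore
\begin{equation}\label{fT}
\fb_k=\frac{T_kP}{k\,P}\,,\qquad
\fb_{\nu,2,2,\dots}=
\frac{T_{\nu_1}T_{\nu_2}\cdots D^\circ}{\zz(\nu)\,P}\,.
\end{equation}

\subsubsection{}

Let $\gamma(t)=2^{t/2}\,\Gamma(1+t/2)$. It satisfies
$$
\gamma(t)=t\,\gamma(t-2)\,,\qquad
\gamma(t)\,\gamma(t-1)=\sqrt{\pi/2}\;\Gamma(t+1)\,,
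$$
and $1/\gamma$ is entire with simple zeros at $-2,-4,\dots$. Let $D$ be the
antisymmetric function on $\Z^M$ whose value on a list $a$ of even
integers followed by a list $b$ of odd integers is
$$
D(a,b)=\frac{V(a)\,V(b)}{\prod_i\gamma(a_i+M)\,\prod_j\gamma(b_j+M-1)}\,.
$$
The two lists may have different lengths. Note that $D(s)\ne0$ exactly when
$s$ is a rearrangement of the vector of a partition.

From $V(z)=\det(z_i^{M-j})$ we get $P(s)=\det\big(1/\Gamma(s_i+j+1)\big)$.
After $1/\Gamma(s_i+M+1)$ is taken out of row $i$, column $j$ holds a monic
polynomial in $s_i$ of degree $M-j$. Hence
$$
P(s)=\frac{V(s)}{\prod_i\Gamma(s_i+M+1)}\,.
$$
In the same way, $D^\circ(s)$ is the determinant with entries
$1/\gamma(s_i+j)$ for even $s_i+j$ and $0$ otherwise. It vanishes unless
exactly half of the $s_i$ are even. In that case it splits into two
Vandermonde blocks, and $D^\circ=\pm D$ with a sign that depends only on
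$M$. The vector of a partition of charge $c$ has $M/2+c$ even entries. This
proves the first assertion of Theorem \ref{T2}, and shows that
\begin{equation}\label{wD}
\bW=\omega^2\,,\qquad\text{where } \omega=D^2/P\,.
\end{equation}

\subsubsection{}

To a partition of charge $c$ attach the entire functions
\begin{equation}\label{Y}
Y_\ep(x)=\frac{\prod_{s_i\equiv\ep}(x-s_i)}{\gamma(x+M-\ep)}
=\frac{x^{(-1)^\ep c}}{\gamma(x-\ep)}
\exp\Big(-\sum_{j\ge1}\frac{p_{j,\ep}}{j\,x^j}\Big)\,,\qquad \ep=0,1\,.
\end{equation}
Congruences are modulo $2$. The second expression holds for large $|x|$ and
shows that $Y_\ep$ is independent of $M$. The zeros of $Y_\ep$ are simple
and form the set $S_\ep$. The product $Y=Y_0Y_1$ is a constant multiple of
$\prod(x-s_i)/\Gamma(x+M+1)$.

Let $s^*$ arise from $s$ when one entry $u\equiv\ep$ is replaced by an
integer $v\ne u$. The product formulas for $P$ and $D$ give
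\begin{align}
\frac{P(s^*)}{P(s)}&=\frac{Y(v)}{(v-u)\,Y'(u)}\,,\label{mP}\\
\frac{D(s^*)}{D(s)}&=\frac{Y_\ep(v)}{(v-u)\,Y_\ep'(u)}
&&\text{if } v\equiv u\,,\label{mE}\\
\frac{D(s^*)}{D(s)}&=(-1)^{c+\ep+1}\,\frac{Y_{1-\ep}(v)}{Y_\ep'(u)}
&&\text{if } v\not\equiv u\,.\label{mO}
\end{align}
To check the sign in \eqref{mO}, permute $s$ into the form $(a,b)$ with $u$
last in $a$ or first in $b$. Then $s^*$ also has its even entries first,
and the length of $a$ is $M/2+c\equiv c$.

\begin{Lemma}\label{Lwt}
Let $k\in\Z$ and $\delta,\ep\in\{0,1\}$ with $\delta\equiv\ep-k$. Then
$Y_\delta(x-k)/Y_\ep(x)$ is rational. On partitions of a fixed charge $c$,
its expansion is a series with coefficients in $\Lambda$ and of weight at
most
$$
\tfrac12(k+\delta-\ep)+2(\ep-\delta)\,c\,.
$$
\end{Lemma}

\begin{proof}
The factors in front of the exponentials in \eqref{Y} contribute a rational
function of the stated degree that depends on $\lambda$ only through $c$.
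The remaining factor is also rational, and its logarithm is
$$
\sum_{j\ge1}\frac1j\left(\frac{p_{j,\ep}}{x^j}
-\frac{p_{j,\delta}}{(x-k)^j}\right).
$$
Substitute $p_{j,\ep}=\frac12\big(p_j+(-1)^\ep\bar p_j\big)$. The
coefficient of $\bar p_j$ is $O(x^{-j})$. In the coefficient of $p_j$ the
leading terms cancel, leaving $O(x^{-j-1})$. So the logarithm and its
exponential have weight at most $0$.
\end{proof}

For $k>0$, the poles of $Y(x-k)/Y(x)$ lie among the entries of $s$. Thus
\eqref{fT} and \eqref{mP} give the formula, which goes back to Frobenius,
$$
\fb_k=-\frac1{k^2}\,[x^{-1}]\,\frac{Y(x-k)}{Y(x)}\,.
$$
This ratio is a product of two ratios from Lemma \ref{Lwt} whose bounds add
up to $k$. Hence $\wt\fb_k\le k+1$.

\subsubsection{}

Put $\beta(c)=c^2-c/2$. Say that a function $G$, defined on $\Z^M$ for all
$M$ divisible by $4$, is \emph{of class $W$} if it vanishes wherever $D$
does and
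$$
G(s)=F_c(\lambda)\,D(s)\,,\qquad F_c\in\Lambda\,,\quad
\wt F_c\le W-\beta(c)\,,
$$
whenever $s$ is a rearrangement of the vector of a partition $\lambda$ of
charge $c$. The $F_c$ must not depend on $M$. We claim that, for odd $k>0$,
the function $T_kG$ is then of class $W+k/2$.

Like $G$, the function $T_kG$ is antisymmetric and vanishes if some
$s_i<-M$. So it vanishes wherever $D$ does. Moving a particle from
$x\equiv\ep$ to a free site $x-k$ changes the charge to $c'=c-(-1)^\ep$,
and acts on the generators by
$$
p_j\mapsto p_j+(x-k)^j-x^j\,,\qquad
\bar p_j\mapsto\bar p_j-(-1)^\ep\big((x-k)^j+x^j\big)\,.
$$
This substitution does not raise weights. Let $\tilde F_\ep(x)\in\Lambda[x]$
be the image of $F_{c'}$. The particles of parity $\ep$ that can be moved
are exactly the poles of $Y_{1-\ep}(x-k)/Y_\ep(x)$. By \eqref{mO}, on
partitions of charge $c$,
$$
\frac{T_kG}{D}=\sum_{\ep=0,1}(-1)^{c+\ep+1}\,[x^{-1}]\;
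\tilde F_\ep(x)\,\frac{Y_{1-\ep}(x-k)}{Y_\ep(x)}\,.
$$
By Lemma \ref{Lwt}, the two terms have weight at most
$$
W-\beta(c-1)+\frac{k+1}2-2c+1\qquad\text{and}\qquad
W-\beta(c+1)+\frac{k-1}2+2c+1\,.
$$
Both numbers equal $W+k/2-\beta(c)$, which proves the claim.

With the appropriate sign, $\pm D^\circ$ is of class $0$: take $F_0=1$ and
$F_c=0$ for $c\ne0$. Apply the claim once for each part of $\nu$ and set
$c=0$. By \eqref{fT}, $\gb_\nu$ agrees with an element of $\Lambda$ of
weight at most $|\nu|/2$. Theorem \ref{T2} is proved.

\section{Proof of Theorem \ref{T3}}

\subsection{Hook sums}\label{shook}

\subsubsection{}

From now on all partitions are balanced. The meromorphic function
$$
R(x)=Y_0(x)/Y_1(x)
$$
has simple zeros on $S_0$, simple poles on $S_1$, and no other zeros or
poles. It is a rational multiple of $R_\emptyset(x)=\gamma(x-1)/\gamma(x)$.
By Stirling's formula, $R_\emptyset$ has an asymptotic expansion
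$x^{-1/2}(1+r_1x^{-1}+\cdots)$ as $x\to+\infty$. Whenever a rational
multiple of $R_\emptyset^{\pm1}$ is treated as a series, we mean its
expansion in this limit. By \eqref{Y},
\begin{equation}\label{R}
R(x)=R_\emptyset(x)\,\exp\Big(-\sum_{k\ge1}\frac{\bar p_k}{k\,x^k}\Big)\,.
\end{equation}
So $R^{\pm1}$ is a series of weight at most $\mp\frac12$ that involves only
the $\bar p_k$.

Call a pair of integers $(u,v)$ a \emph{move} of $\lambda$ if either
\begin{itemize}
\item $u$ and $v$ are even, $u\in S$, and $v\notin S$; or
\item $u$ and $v$ are odd, $u\notin S$, and $v\in S$.
\end{itemize}
Shifting the particle from the occupied site to the free one gives a
balanced partition $\lambda^*$. In both cases
\begin{equation}\label{star}
R^*(x)=R(x)\,\frac{x-v}{x-u}\,,\qquad
|\lambda^*|=|\lambda|-(-1)^u(u-v)\,.
\end{equation}
Every balanced partition can be reached from $\emptyset$ by moves.

For even $n\ne0$, consider the rational function
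$$
K_n(x)=\frac{R(x-n)}{n\,R(x)}\,.
$$
Its poles are simple, and they are the integers $u$ for which $(u,u-n)$ is
a move. For a move $(u,v)$ put $\rho_\lambda(u,v)=\Res_{x=u}K_{u-v}(x)$.

\subsubsection{}

For $\Phi\in\Lambda[x,y]$ define a function $\sH(\Phi)$ on balanced
partitions by
$$
\sH(\Phi)(\lambda)=
\sum_{\substack{\text{even moves}\\ u>v}}\rho_\lambda(u,v)\,\Phi(\lambda;u,v)
\;-\sum_{\substack{\text{odd moves}\\ u<v}}\rho_\lambda(u,v)\,\Phi(\lambda;u,v)\,.
$$
The moves that occur are the finitely many that decrease $|\lambda|$. Each
removes a rim hook of even length, so we call $\sH(\Phi)$ a \emph{hook
sum}. The map $\sH$ is $\Lambda$-linear. In the rest of Section
\ref{shook} we prove that, up to constants, all of $\Lambda$ consists of
hook sums.

\begin{Proposition}\label{Phook}
If $F\in\Lambda$ has weight at most $W$, then $F=F(\emptyset)+\sH(\Phi)$ on
balanced partitions, for some $\Phi\in\Lambda[x,y]$ of weight at most $W-1$.
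\end{Proposition}

\subsubsection{}

Let $\cM_+$ be the space of rational multiples of $R_\emptyset$ whose poles
are all simple and lie at odd integers. Let $\cM_-$ be the space of rational
multiples of $1/R_\emptyset$ whose poles are all simple and lie at even
integers. Such functions have no poles far to the right. Far to the left,
those in $\cM_+$ vanish at even integers and those in $\cM_-$ vanish at odd
integers. For a function $\Psi(x,y)$ write
$$
\sI[\Psi]=\sum_{\substack{u>v\\ \text{both even}}}\Res_{x=u}\Psi(x,v)
\;-\sum_{\substack{u<v\\ \text{both odd}}}\Res_{y=v}\Psi(u,y)\,.
$$
By what was just said, these sums are finite in every case below. For
$\phi\in\C[x,y]$, the definition of $\sH$ becomes
\begin{equation}\label{HI}
\sH(\phi)=\sI\left[\frac{\phi(x,y)}{x-y}\,\frac{R(y)}{R(x)}\right].
\end{equation}

Let $\Delta f(x)=f(x+2)-f(x)$. Since $\Delta x^a=2a\,x^{a-1}+\cdots$, this
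operator is invertible on the space $x^{1/2}\,\C((x^{-1}))$ of formal
series, and
\begin{equation}\label{Dinv}
\Delta^{-1}x^a=\frac{x^{a+1}}{2a+2}+O(x^a)\,,\qquad a\in\Z+\tfrac12\,.
\end{equation}

\begin{Lemma}\label{Lsum}
For $f\in\cM_+$ and $g\in\cM_-$,
$$
\sI\big[g(x)f(y)\big]=[x^{-1}]\;g\,\Delta^{-1}f
+\sum_{u\ \mathrm{odd}}\Res_u(fg)\,.
$$
\end{Lemma}

\begin{proof}
We first solve $\Delta\tilde f=f$ within $\cM_+$, as in Gosper's summation
method \cite{Go}. For a large even $t$ we have
$f=h(x)\,\gamma(x-1-t)/\gamma(x+t)$, where $h$ is rational and has no
poles, hence is a polynomial. For
$\tilde f=\tilde h(x)\,\gamma(x-1-t)/\gamma(x+t-2)$ the equation reads
$$
(x+1-t)\,\tilde h(x+2)-(x+t)\,\tilde h(x)=h(x)\,.
$$
The left side sends $x^j$ to $(2j+1-2t)\,x^j$ plus lower terms. As
$2j+1-2t\ne0$, there is a polynomial solution $\tilde h$. Then
$\tilde f\in\cM_+$, and its expansion is $\Delta^{-1}f$.

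Telescoping over integers $v\equiv u$ gives
$$
\tilde f(u)=\sum_{v<u}f(v)\quad(u\text{ even})\,,\qquad
\Res_u\tilde f=-\sum_{v\ge u}\Res_v f\quad(u\text{ odd})\,.
$$
The function $g\tilde f$ is rational, so
$$
[x^{-1}]\,g\tilde f=\sum_{u\text{ even}}\tilde f(u)\Res_u g
+\sum_{u\text{ odd}}g(u)\Res_u\tilde f\,.
$$
Insert the telescoped sums. The terms with $v\ne u$ give $\sI[g(x)f(y)]$,
and those with $v=u$ give $-\sum_{u\text{ odd}}\Res_u(fg)$.
\end{proof}

\subsubsection{}

Define an operator $L$ on $x^{1/2}\,\C((x^{-1}))$, acting term by term, by
$$
Lx^{-1/2}=0\,,\qquad xL-Lx=\Delta^{-1}\,.
$$
The second equation determines $Lx^{a+1}$ from $Lx^a$ and conversely. By
\eqref{Dinv} we have $Lx^a=O(x^a)$ for all $a$, and
$Lx^{-3/2}=-x^{-3/2}+\cdots$.

\begin{Lemma}\label{Lgen}
For $k\ge0$,
\begin{align}
\sH\big((x-y)\,x^k\big)&=[x^{-1}]\;x^kR^{-1}\Delta^{-1}R\,,\label{H0}\\
\sH\big(x^k\big)&=[x^{-1}]\;x^kR^{-1}LR+p_{k,1}+\mathrm{const}\,,\label{H1}
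\end{align}
where the constant does not depend on the partition.
\end{Lemma}

\begin{proof}
For \eqref{H0}, use \eqref{HI} and Lemma \ref{Lsum} with $f=R$ and
$g=x^k/R$.

For \eqref{H1}, it suffices to show that both sides change by the same
amount under a move $(a,b)$. By the definition of a move,
$$
f=\frac{R}{x-a}\in\cM_+\,,\qquad g=\frac{x^k}{(x-b)\,R}\in\cM_-\,.
$$
By \eqref{star},
$$
R=(x-a)f\,,\quad R^*=(x-b)f\,,\quad
\frac{x^k}{R}=(x-b)g\,,\quad \frac{x^k}{R^*}=(x-a)g\,.
$$
We have the two parallel identities
\begin{align*}
(x-a)(y-b)-(x-b)(y-a)&=(a-b)(x-y)\,,\\
(x-a)L(x-b)-(x-b)L(x-a)&=(a-b)\,\Delta^{-1}\,.
\end{align*}
By the first and \eqref{HI}, the left side of \eqref{H1} changes by
$(a-b)\,\sI[g(x)f(y)]$. By the second, $[x^{-1}]\,x^kR^{-1}LR$ changes by
$(a-b)\,[x^{-1}]\,g\,\Delta^{-1}f$. By Lemma \ref{Lsum}, the difference of
these two amounts is
$$
\sum_{u\text{ odd}}\Res_u\frac{(a-b)\,x^k}{(x-a)(x-b)}\,.
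$$
This is $0$ for an even move and $a^k-b^k$ for an odd one, which is exactly
the change in $p_{k,1}$.
\end{proof}

\subsubsection{}

Insert \eqref{R} into Lemma \ref{Lgen}. The operator $\Delta^{-1}$ raises
weight by at most $1$, and $L$ does not raise it. So each $\sH(\phi)$ in the
lemma is given by an element of $\Lambda$ of weight at most $\deg\phi+1$.
More precisely,
\begin{align*}
\sH(1)&=\bar p_1+\mathrm{const}\,,\\
\sH\big((x-y)\,x^{k-2}\big)&=\tfrac{2}{2k-1}\,\bar p_k
+(\text{a polynomial in }\bar p_1,\dots,\bar p_{k-1})\,,&& k\ge2\,,\\
\sH\big(x^k\big)&=\tfrac12\,p_k
+(\text{a polynomial in }\bar p_1,\dots,\bar p_{k+1})\,,&& k\ge1\,.
\end{align*}
The first line comes from the value of $Lx^{-3/2}$, and the third from
$p_{k,1}=\frac12(p_k-\bar p_k)$. In the second line $\bar p_k$ can occur
only linearly. The factor $R^{-1}$ contributes $\frac1k$ to its
coefficient, and by \eqref{Dinv} the factor $\Delta^{-1}R$ contributes
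$\frac1{k(2k-1)}$.

This system is triangular for the order
$\bar p_1,\bar p_2,p_1,\bar p_3,p_2,\dots$. Hence any $F$ of weight at most
$W$ is a linear combination of products $\sH(\phi_1)\cdots\sH(\phi_r)$ with
$\sum(\deg\phi_i+1)\le W$. If $r\ge1$, such a product is the hook sum of
$\phi_1\sH(\phi_2)\cdots\sH(\phi_r)$, which has weight at most $W-1$. Hook
sums vanish at $\emptyset$, so the term with $r=0$ is $F(\emptyset)$. This
proves Proposition \ref{Phook}.

\subsection{A recursion for the averages}

\subsubsection{}

For $i,j\ge0$ and $\ep\in\{0,1\}$ put
$$
\cE^\ep_{ij}=\sum_{\substack{n>0\\ n\text{ even}}}\;
\sum_{\substack{m>0\\ m\equiv\ep}} n^i\,m^j\,q^{nm}\,.
$$

\begin{Proposition}\label{Prec}
Let $\Phi\in\Lambda[x,y]$ have weight at most $W$. There are elements
$G^\ep_{ij}\in\Lambda$ of weight at most $W-i-j$ such that
$$
\lang\sH(\Phi)\rang=2\sum_{\ep=0,1}\;
\sum_{\substack{i+j\le W\\ i+j\ \mathrm{odd}}}
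\cE^\ep_{ij}\,\lang G^\ep_{ij}\rang\,.
$$
\end{Proposition}

To prove it, let $n\ne0$ be even. Let $A_n(\Phi)$ be the average of
$$
\sum_{u-v=n}\rho_\lambda(u,v)\,\Phi(\lambda;u,v)\,,
$$
the sum being over the even moves. Let $B_n(\Phi)$ be the same average for
the odd moves. Both are power series in $q$, and
\begin{equation}\label{HAB}
\lang\sH(\Phi)\rang=\sum_{n>0\text{ even}}\big(A_n(\Phi)-B_{-n}(\Phi)\big)\,.
\end{equation}
We find $A_n$ and $B_n$ from two kinds of linear relations.

\subsubsection{}

The first relation is the residue theorem:
\begin{equation}\label{ABC}
A_n(\Phi)+B_n(\Phi)=C_n(\Phi)\,,\qquad
C_n(\Phi)=\lang[x^{-1}]\;\Phi(x,x-n)\,K_n(x)\rang\,.
\end{equation}
Since $\Phi$ is a polynomial, we may replace $K_n$ here by
$$
\frac1n\left(\frac{R(x-n)}{R(x)}-1\right).
$$
By \eqref{R}, the expression in parentheses is a series with coefficients
in $\Lambda[n]$ and of weight at most $0$. It vanishes at $n=0$, so it is
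divisible by $n$. Therefore $C_n(\Phi)$ is the average of an element of
$\Lambda[n]$ whose weight is at most that of $\Phi$.

\subsubsection{}

The second relation comes from reversing a move. The map
$(\lambda,u,v)\mapsto(\lambda^*,v,u)$ is an involution on the set of all
moves of all balanced partitions. Take $M$ large, and let $s^*$ be $s$ with
the moved entry replaced. From \eqref{mP} and \eqref{mE}, the ratio
$\omega(s^*)/\omega(s)$ equals
$$
\frac{R(v)}{(v-u)\,R'(u)}=-\rho_\lambda(u,v)\qquad\text{or}\qquad
\frac{\Res_vR}{(u-v)\,R(u)}=\rho_\lambda(u,v)\,,
$$
according as the move is even or odd. By \eqref{wD},
\begin{equation}\label{rev}
\bW(\lambda)\,\rho_\lambda(u,v)=(-1)^{u+1}\,\omega(s)\,\omega(s^*)
=\bW(\lambda^*)\,\rho_{\lambda^*}(v,u)\,.
\end{equation}

For $m\in\Z$ define a substitution $\sigma_m$ on $\Lambda[x,y]$ as follows:
$$
\begin{array}{llll}
m\text{ even:}& x,y\text{ fixed}\,,& \bar p_k\mapsto\bar p_k\,,&
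p_k\mapsto p_k+m\,(x^k-y^k)\,;\\[3pt]
m\text{ odd:}& x\leftrightarrow y\,,& \bar p_k\mapsto\bar p_k+y^k-x^k\,,&
p_k\mapsto p_k+m\,(y^k-x^k)\,.
\end{array}
$$
One checks on generators that
\begin{equation}\label{dih}
\sigma_{\pm1}\,\sigma_m=\sigma_{m\pm(-1)^m}\,,
\end{equation}
and that $\Phi(\lambda;u,v)=(\sigma_{\pm1}\Phi)(\lambda^*;v,u)$, with the
upper sign for even moves and the lower sign for odd ones. Together with
\eqref{rev} and \eqref{star}, the last identity gives
\begin{equation}\label{AB}
A_n(\Phi)=q^n\,A_{-n}(\sigma_1\Phi)\,,\qquad
B_{-n}(\Phi)=q^n\,B_n(\sigma_{-1}\Phi)\,.
\end{equation}

\subsubsection{}

Let $n>0$. By \eqref{ABC} and \eqref{AB},
\begin{align*}
A_n(\Phi)&=q^n\,C_{-n}(\sigma_1\Phi)-q^n\,B_{-n}(\sigma_1\Phi)\,,\\
B_{-n}(\Phi)&=q^n\,C_n(\sigma_{-1}\Phi)-q^n\,A_n(\sigma_{-1}\Phi)\,.
\end{align*}
Substitute these equations into each other repeatedly, using \eqref{dih}.
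After $m$ steps the remainder is divisible by $q^{nm}$. With the notation
$$
G(n,m)=(-1)^{m-1}\,C_{(-1)^mn}(\sigma_m\Phi)\,,
$$
which makes sense for both signs of $n$ and $m$, we obtain
$$
A_n(\Phi)=\sum_{m>0}q^{nm}\,G(n,m)\,,\qquad
B_{-n}(\Phi)=\sum_{m>0}q^{nm}\,G(-n,-m)\,.
$$
So \eqref{HAB} becomes
\begin{equation}\label{rec}
\lang\sH(\Phi)\rang=\sum_{n>0\text{ even}}\;\sum_{m>0}
q^{nm}\,\big(G(n,m)-G(-n,-m)\big)\,.
\end{equation}

For $m$ in a fixed parity class $\ep$, the expression $\sigma_m\Phi$ is an
element of $\Lambda[x,y,m]$ of weight at most $W$. By the remark after
\eqref{ABC},
$$
G(n,m)=\sum_{i+j\le W}n^i\,m^j\lang G^\ep_{ij}\rang\,,\qquad
G^\ep_{ij}\in\Lambda\,,\quad \wt G^\ep_{ij}\le W-i-j\,,
$$
for all even $n\ne0$ and all $m\equiv\ep$. In \eqref{rec} the monomials
with $i+j$ even cancel and the others double. This proves Proposition
\ref{Prec}.

\subsection{Quasimodular forms}\label{squasi}

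\subsubsection{}

We use two classical facts.
\begin{enumerate}
\item The ring $\C[E_2,E_4,E_6]$ contains every $E_k$ in weight $k$. It is
stable under $q\frac{d}{dq}$, which raises weight by $2$. See
\cite[\S2, \S5]{Za1}.
\item The graded ring of modular forms for $\Gamma_0(2)$ is generated by
$E_2(q)-2E_2(q^2)$ and $E_4(q^2)$. Indeed, these forms are algebraically
independent, and the space of forms of even weight $k\ge0$ has dimension
$\lfloor k/4\rfloor+1$. See \cite[Chapter 3]{DS}.
\end{enumerate}
By the second fact, $E_4(q)$, $E_6(q)$, and $E_6(q^2)$ are polynomials of
the corresponding weights in $E_2(q)$, $E_2(q^2)$, $E_4(q^2)$. So if
$f\in\C[E_2,E_4,E_6]$ has weight at most $W$, then both $f(q^2)$ and
$f(q^4)$ lie in $\cQ_W$.

Let $i+j$ be odd and put $f_{ij}(q)=\sum_{n,m>0}n^im^jq^{nm}$. This series
is symmetric in $i$ and $j$. For $i>j$,
$$
f_{ij}=\Big(q\frac{d}{dq}\Big)^j\big(E_{i-j+1}(q)-E_{i-j+1}(0)\big)\,,
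$$
which by the first fact lies in $\C[E_2,E_4,E_6]$ and has weight at most
$i+j+1$. Since $\cE^0_{ij}=2^{i+j}f_{ij}(q^4)$ and
$\cE^0_{ij}+\cE^1_{ij}=2^if_{ij}(q^2)$, we conclude that
\begin{equation}\label{Eis}
\cE^\ep_{ij}\in\cQ_{i+j+1}\qquad\text{for odd } i+j\,.
\end{equation}

\subsubsection{}

Theorem \ref{T3} now follows by induction on $W$, the case $W=0$ being
trivial. If $F$ has weight at most $W$, then Propositions \ref{Phook} and
\ref{Prec} give a finite sum
$$
\lang F\rang=F(\emptyset)+2\sum_{\ep=0,1}\;\sum_{i+j\text{ odd}}
\cE^\ep_{ij}\,\lang G^\ep_{ij}\rang\,,\qquad
\wt G^\ep_{ij}\le W-1-i-j\,.
$$
By \eqref{Eis} and the induction hypothesis, every term lies in $\cQ_W$.
This proves Theorem \ref{T3}, and with it Theorem \ref{T1}.

\appendix

\section{Examples}

We run the recursion in weight $2$. The first hook sums are
$\sH(1)=\bar p_1$ and
\begin{align*}
\sH(\bar p_1)&=\bar p_1^{\,2}\,,\\
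\sH(x-y)&=\tfrac23\,(\bar p_2+\bar p_1)+\tfrac43\,\bar p_1^{\,2}\,,\\
\sH(x+y+1)&=p_1+\tfrac23\,(\bar p_2+\bar p_1)-\tfrac23\,\bar p_1^{\,2}\,.
\end{align*}
The expansion of $K_n$ begins
$$
K_n(x)=\frac1n+\frac1{2x}
+\Big(\frac{3n-2}8-\bar p_1\Big)\frac1{x^2}+\cdots\,.
$$
For $\Phi=1$, formula \eqref{rec} gives $\lang\bar p_1\rang=0$. Writing
$E=E_2+\frac1{24}$, in the other three cases it gives
$$
\begin{array}{c|c|c|c}
\Phi & G(n,m),\ m\text{ even} & G(n,m),\ m\text{ odd} & \lang\sH(\Phi)\rang\\
\hline
\bar p_1 & 0 & n/2 & 2E(q^2)-2E(q^4)\\
x-y & -n/2 & n/2 & 2E(q^2)-4E(q^4)\\
x+y+1 & -n/4 & -n/4 & -E(q^2)
\end{array}
$$
It follows that $\lang p_1\rang=E(q^2)$. As $p_1(\lambda)=|\lambda|$, this
recovers
$$
Z(\emptyset,\emptyset;q)=\prod_{n\ge1}(1-q^{2n})^{-1/2}\,.
$$
Also,
$\gb_{1,1,1,1}=-\frac1{24}\,\bar p_1^{\,2}-\frac1{12}(\bar p_2+\bar p_1)
=\frac18\,\sH(\bar p_1-x+y)$, so that
$$
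Z'\big(\emptyset,(1,1,1,1);q\big)=\tfrac14\,E_2(q^4)+\tfrac1{96}\,,
$$
in agreement with the appendix of \cite{EO}.

\end{document}
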